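\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Geometric limits in variable curvature]{Geometric limits of discrete groups in variable negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maloni and Pozzetti found the largest rank of a discrete geometric limit of cyclic loxodromic subgroups of $\SO_0(1,k+1)$ and of $\SU(1,k+1)$. We show that both values are cases of a single bound, $\lceil d/2\rceil$, valid along every sequence of $d$--dimensional Hadamard manifolds of uniformly pinched negative curvature. We also find the sharp bound when the cyclic groups are replaced by arbitrary discrete groups. For $d\geq4$, if either one of the two pinching conditions is dropped, the sharp bound for cyclic groups becomes $d-2$.
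\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sequence of infinite cyclic groups of isometries can converge geometrically to a group that is not cyclic. J{\o}rgensen \cite{Jor} discovered this in $\HH^3_\bR$, where the limit can be $\bZ^2$. Maloni and Pozzetti \cite[Theorems 1 and 2]{MP} determined the largest rank of a discrete limit of cyclic loxodromic groups in $\HH^{k+1}_\bR$ and in $\HH^{k+1}_\bC$. It is $\lfloor k/2\rfloor+1$ in the first case and $k+1$ in the second.

Both numbers equal $\lceil d/2\rceil$, where $d$ is the real dimension of the space. In a symmetric space there is a reason to expect such a bound: all powers of a loxodromic element lie in the product of a line and a torus of rotations about its axis. A general negatively curved manifold has no such rotations. In this article we ask whether the bound holds without them. We let the space vary along the sequence, and we allow arbitrary discrete groups.

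Call a Hadamard manifold \emph{$\kappa$--pinched} if $-\kappa^2\leq\sec\leq-1$. By the \emph{rank} of a group we always mean the supremum of the Hirsch lengths of its finitely generated nilpotent subgroups. For abelian groups this is the usual rank. Cyclic groups have rank at most $1$, and so do all convex-cocompact groups in pinched negative curvature. For $d\geq2$ and $1\leq r\leq d-1$ put
\[
m(d,r)=\max\left\{\left\lceil\frac d2\right\rceil,\ \left\lfloor\frac{d-1+r}{2}\right\rfloor\right\}.
\]
Our first result is the following.

\begin{introthm}\label{t.rank}
Let $\Gamma_n$ be discrete groups of rank at most $r$ of isometries of $\kappa$--pinched Hadamard manifolds $X_n$ of dimension $d$, converging geometrically to $\Gamma_G$. Then every discrete subgroup of $\Gamma_G$ has rank at most $m(d,r)$. For all $d$ and $r$ there is such a sequence in $\HH^d_\bR$ whose limit is discrete and isomorphic to $\bZ^{m(d,r)}$.
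\end{introthm}

The constant $\kappa$ is arbitrary, the groups may have torsion, and $\Gamma_G$ need not be discrete. Theorem \ref{t.rank} comes from an inequality for a single group. Write
\[
\nu_\Gamma(x,R)=\#\{\gamma\in\Gamma\mid\dist(x,\gamma x)\leq R\}.
\]
Comparing volumes bounds the growth of this function with exponent $d$. The second result gives the optimal exponent.

\begin{introthm}\label{t.count}
There is $C=C(d,\kappa)$ with the following property. If $\Gamma$ is a discrete group of rank at most $r$ of isometries of a $\kappa$--pinched Hadamard $d$--manifold $X$, then
\[
\nu_\Gamma(x,R)\leq C\,(R/\rho)^{m(d,r)}\,\nu_\Gamma(x,\rho)\qquad\text{for all }x\in X,\ 0<\rho\leq R\leq1 .
\]
\end{introthm}

\begin{introcor}\label{c.collapse}
Fix $d,\kappa,r$. Every pointed Gromov--Hausdorff limit of such quotients $X/\Gamma$ has Hausdorff dimension at least $d-m(d,r)$. If $\Gamma$ is torsion free, the unit ball about $x\in X/\Gamma$ has volume at least $c(d,\kappa)\min\{1,\operatorname{inj}(x)\}^{m(d,r)}$.
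\end{introcor}

In particular, closed $\kappa$--pinched $d$--manifolds cannot collapse to dimension less than $\lfloor d/2\rfloor$.

Since $m(d,r)$ does not involve $\kappa$, one may hope that pinching is unnecessary. For $d\geq6$ this is false already for cyclic groups. The last two theorems give the correct bound.

\begin{introthm}\label{t.npc}
Let $d\geq4$, and let $\Gamma_n$ be infinite cyclic discrete groups of isometries of arbitrary Hadamard $d$--manifolds $X_n$, converging geometrically to $\Gamma_G$. Then every discrete subgroup of $\Gamma_G$ has rank at most $d-2$.
\end{introthm}

\begin{introthm}\label{t.ex}
Let $d\geq4$.
\begin{enumerate}[(a)]
\item There are cyclic loxodromic groups acting on Hadamard $d$--manifolds with $-1\leq\sec<0$ whose geometric limit is discrete and isomorphic to $\bZ^{d-2}$.
\item Every discrete group of parabolic translations of $\HH^d_\bR$ of rank at most $d-2$ is a geometric limit of cyclic loxodromic groups acting on Hadamard $d$--manifolds with $\sec\leq-1$.
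\end{enumerate}
\end{introthm}

Maloni and Pozzetti realize every discrete translation group of rank at most $\lceil d/2\rceil$ inside $\HH^d_\bR$ itself \cite[Section 4]{MP}. So, for $d\geq 4$, a discrete translation group of $\HH^d_\bR$ is a limit of cyclic loxodromic groups in uniformly pinched curvature if and only if its rank is at most $\lceil d/2\rceil$. It is such a limit in curvature at most $-1$ if and only if its rank is at most $d-2$.

The main tool for Theorem \ref{t.count} is the extraction of roots. We record an isometry together with a real lift of its rotation angles. The short elements of $\Gamma$ then give, up to bounded index, a torsion free nilpotent group of rank at most $m=m(d,r)$. For a large prime $p$, the $p$--th powers have index at most $p^m$ in this group. We show that the $p$--th root of a short element is about $p$ times shorter. This takes the place of the torus of rotations. In the examples of Theorem \ref{t.ex}, a torus of dimension $d-3$ acts near the base point, but its action does not extend to the axis.

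\subsection*{Outline of the paper}
Section \ref{s.back} collects the background and discusses related work. Section \ref{s.ex} contains the examples, which prove Theorem \ref{t.ex} and the sharpness of Theorem \ref{t.rank}. In Section \ref{s.pinched} we prove Theorem \ref{t.count}, and deduce the bound in Theorem \ref{t.rank} and Corollary \ref{c.collapse}. Section \ref{s.npc} proves Theorem \ref{t.npc}. The last three sections can be read independently.

\section{Background}\label{s.back}

\subsection{Negatively curved spaces}

General references are \cite{BGS,BH}. We write $|\gamma|_x=\dist(x,\gamma x)$. In nonpositive curvature this is a convex function of $x$. An isometry is \emph{loxodromic} if it translates some geodesic nontrivially.

\begin{Lemma}\label{l.types}
A finitely generated discrete nilpotent group $N$ of isometries of a proper ${\rm CAT}(-1)$ space is of one of the following types.
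\begin{itemize}
\item \emph{Finite}: it fixes a point.
\item \emph{Axial}: it acts by translations on a geodesic, and has rank $1$.
\item \emph{Parabolic}: it preserves the Busemann function of a point $\xi$ at infinity. Then $|\gamma|_{c(t)}\to0$ for every $\gamma\in N$ and every ray $c$ to $\xi$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $N$ is infinite, it has a central element $z$ of infinite order. If $z$ is loxodromic, $N$ preserves its oriented axis and acts properly on it. Otherwise $z$ is parabolic, and $N$ fixes its unique fixed point $\xi$. An element shifting the Busemann function of $\xi$ would be loxodromic, and could not commute with $z$.
\end{proof}

We use three standard facts about a $\kappa$--pinched Hadamard $d$--manifold $X$. Let $P_{xy}\colon T_xX\to T_yX$ be parallel transport along the geodesic.
\begin{enumerate}[(F1)]
\item The Margulis lemma \cite{BGS}: there are $\mu>0$ and $I_0$, depending only on $d$ and $\kappa$, such that for every discrete $\Gamma$ and every $x$ the group $\langle\gamma\in\Gamma:|\gamma|_x\leq\mu\rangle$ has a nilpotent subgroup of index at most $I_0$.
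\item Busemann functions are $C^2$, with Hessian between $0$ and $\kappa$ \cite{HI}.
\item If $y=\exp_xv$, then $\dist(\exp_yP_{xy}w,\exp_x(v+w))=o(|v|+|w|)$ as $v,w\to0$, uniformly in $x$ \cite[Chapter 6]{BuK}.
\end{enumerate}

\subsection{Geometric convergence}

\begin{Definition}[Geometric convergence]
Let the pointed Hadamard manifolds $(X_n,o_n)$ converge in the pointed Gromov--Hausdorff sense to a proper space $(X,o)$. Isometries $\gamma_n$ of $X_n$ \emph{converge} to an isometry $\gamma$ of $X$ if $x_n\to x$ implies $\gamma_nx_n\to\gamma x$. Groups $\Gamma_n$ of isometries of $X_n$ \emph{converge geometrically} to $\Gamma_G$ if every element of $\Gamma_G$ is a limit of elements $\gamma_n\in\Gamma_n$, and every subsequential limit of such elements lies in $\Gamma_G$.
\end{Definition}

This is equivariant Gromov--Hausdorff convergence \cite[Section 3]{FY}. For a fixed pointed space it is Chabauty convergence, the notion used in \cite{MP}. If the $X_n$ are $\kappa$--pinched of dimension $d$, some subsequence always converges. In that case $X$ is ${\rm CAT}(-1)$, and $X_n/\Gamma_n$ converges to $X/\Gamma_G$.

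\subsection{Nilpotent groups}

A finitely generated nilpotent group is virtually torsion free. If it is torsion free, then its roots are unique and it has a central series with infinite cyclic factors. In particular its class is at most its rank. See \cite{Seg}. The next lemma is classical.

\begin{Lemma}\label{l.nil}
Let $L$ be finitely generated, torsion free and nilpotent of rank $h$, and let $p>h$ be prime. The set $L^p$ of $p$--th powers is a subgroup of index $p^h$.
\end{Lemma}

\begin{proof}
The class is less than $p$. So the Hall--Petrescu formula writes $x^py^p$ as a product of $p$--th powers in the group generated by $xy$ and the commutator subgroup of $\langle x,y\rangle$. If $x,y$ do not commute, this group has smaller class than $\langle x,y\rangle$. By induction on the class, $L^p$ is a subgroup. If $(L_i)$ is a central series with infinite cyclic factors, then $L/L_i$ is torsion free, so $L^p\cap L_i=L_i^p$. Each factor therefore contributes $p$ to the index.
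\end{proof}

We also need Mal'cev's theorem \cite[Chapter 3]{Weh}: a solvable subgroup of $\mathsf{GL}(d,\bC)$ has a triangularizable subgroup of index bounded in terms of $d$. A triangularizable group of unitary matrices is abelian.

\subsection{Earlier work on tubes and cusps}

Baik and Clavier \cite{BC} describe all limits of abelian subgroups of $\mathsf{PSL}(2,\bC)$. The contrast between Margulis tubes in dimension three and in higher dimensions goes back, in variable curvature, to Gromov \cite{Gro}. In constant curvature, the torus of rotations about the axis underlies Reznikov's estimate of the injectivity radius in terms of the volume \cite{Rez}. It also gives the exponent $\lfloor\frac{d+1}2\rfloor$ in J\"ackel's count of orbit points in tubes \cite[Proposition 3.1]{Jac}, whose proof uses the hyperbolic geometry of the tube. Hamenst\"adt and J\"ackel \cite[Section 7]{HJ} count orbit points in variable curvature in dimension three.

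Our method owes most to Bowditch \cite{Bow} and to Belegradek and Kapovitch \cite{BK}, who study a single parabolic group in pinched curvature. The rotation homomorphism and the holonomy estimate of Section \ref{s.rot} are theirs. Belegradek and Kapovitch also extract approximate square roots in nilpotent groups and bound their displacement. Proposition \ref{p.root} is a linear estimate of this kind which is uniform in the order of the root. Proposition \ref{p.fix} is close to their description of horosphere quotients, but its proof uses no collapsing theory.

Fujiwara and Manning \cite{FM} fill cusps by coning off tori, which gives singular ${\rm CAT}(-1)$ spaces. For Theorem \ref{t.ex}(b) we place such a cone inside a smooth manifold.

\section{Generalized J{\o}rgensen examples}\label{s.ex}

All the examples use one family of lattices, modelled on the rotation angles $2\pi/n^j$ of \cite{MP}. Given positive integers $q=(q_1,\dots,q_a)$, define vectors of $\bR^{a+1}$ by $w_{a+1}=e_{a+1}$ and $w_i=e_i+w_{i+1}/q_i$. Thus
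\[
w_1=\Big(1,\frac1{q_1},\frac1{q_1q_2},\dots,\frac1{q_1\cdots q_a}\Big).
\]
Let $\Lambda(q)$ be the lattice with basis $w_1,\dots,w_{a+1}$, and let $K(q)=\langle q_1e_1,\dots,q_ae_a\rangle$. Since $q_iw_i-w_{i+1}=q_ie_i$, we have $\Lambda(q)=K(q)\oplus\bZ w_1$. If all $q_i\to\infty$, then $w_i\to e_i$ and $\Lambda(q)\to\bZ^{a+1}$.

\begin{Remark}\label{r.crit}
Let $\bR^{a+1}$ act freely and properly by isometries on a Hadamard manifold $X$. Let $U_n$ be invariant open sets that eventually contain each compact set, and let $q=q(n)$ have all entries tending to infinity. Suppose that $U_n/K(q)$ embeds as an open subset of $X_n$, equivariantly for an isomorphism $\Lambda(q)/K(q)\cong\Gamma_n$. Suppose also that the pulled back metrics converge locally uniformly to the metric of $X$. Then $\Gamma_n$ converges geometrically to $\bZ^{a+1}$. Indeed, each ball of $X$ eventually embeds almost isometrically in $X_n$, and the elements of $\Gamma_n$ that keep the base point in it come from a bounded part of $\Lambda(q)$.

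The generator $w_1$ tends to $e_1$. So, as in \cite{MP}, these sequences also have a discrete and faithful algebraic limit.
\end{Remark}

\subsection{Constant curvature}

\begin{Proposition}\label{p.sharp}
For $1\leq r\leq d-1$ there are discrete abelian groups of rank at most $r$ of isometries of $\HH^d_\bR$ whose geometric limit is discrete and isomorphic to $\bZ^{m(d,r)}$.
\end{Proposition}

\begin{proof}
For $d=2$ take a constant sequence. For $d\geq3$ use the upper half-space over $\bC^a\times\bR^{d-1-2a}$, and put $q=(n,\dots,n)$.

If $r\leq2$, take $a=\lfloor\frac{d-1}2\rfloor$; this is the example of \cite{MP}. Let $(\theta,y)\in\Lambda(q)$ act as the similarity with centre $-(n,\dots,n;0)$, ratio $e^{y/n}$ and rotation angles $2\pi\theta_j/n$. The image is cyclic and loxodromic. The origin is sent to $n(e^{(y+2\pi i\theta_j)/n}-1)_j\in\bC^a$. So a sequence of elements is bounded exactly when $(\theta,y)$ is bounded modulo $K(q)$. The limit consists of the translations by $(y+2\pi i\theta_j)_j$ with $(\theta,y)\in\bZ^{a+1}$.

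If $r\geq3$, take $a=\lfloor\frac{d-1-r}2\rfloor$. Let $(\theta,y)$ act by the same rotation of $\bC^a$ and by translation by $y$ in the first real coordinate. Add the integer translations in the next $r-1$ coordinates. These groups are discrete and isomorphic to $\bZ^r$. The same computation gives a discrete translation group of rank $r+a=m(d,r)$ as their limit.
\end{proof}

\subsection{Twisted products}

For the rest of this section $d\geq4$ and $a=d-3$. Given a Riemannian manifold $(B,b)$, a positive function $u$ and a vector field $V$ on $B$, let $g(b,u,V)$ be the metric on $\bR\times B$ given by
\[
|\alpha\partial_z+Y|^2=u^2\alpha^2+b(Y+\alpha V,Y+\alpha V).
\]
Translations in $z$ are isometries. The slices $\{z\}\times B$ have unit normal $\mathbf n=(\partial_z-V)/u$. Their shape operator $S$ satisfies $b(S\cdot,\cdot)=-\Lie_Vb/2u$. Every tangent plane has an orthonormal basis $Y,\ \alpha\mathbf n+\beta Z$ with $Y,Z\in TB$ orthonormal.

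\begin{Lemma}\label{l.curv}
The curvature of this plane is $-\alpha^2\Hess u(Y,Y)/u+\beta^2\sec_b(Y,Z)+E$, where
\[
|E|\leq|S|^2+\alpha^2|\Lie_VS|/u+4|\alpha\beta|\,|\nabla S| .
\]
\end{Lemma}

\begin{proof}
In coordinates following the flow $\Phi_z$ of $-V$, the metric is $(\Phi_z^*u)^2dz^2+\Phi_z^*b$. The evolution equation of the shape operator gives
\[
\sec(Y,\mathbf n)=-\Hess u(Y,Y)/u+\langle(\Lie_VS/u-S^2)Y,Y\rangle .
\]
By the Gauss equation, $|\sec(Y,Z)-\sec_b(Y,Z)|\leq|S|^2$. By the Codazzi equation, the mixed component of the curvature tensor is at most $2|\nabla S|$ in absolute value.
\end{proof}

The manifold $B$ comes from the warping argument of Farrell and Jones \cite{FJ}.

\begin{Lemma}\label{l.FJ}
Let $k$ be any metric on the sphere $S^{d-2}$. There is a smooth metric $b=ds^2+k_s$ on $B=\bR^{d-1}$, written in polar coordinates, with $-2\leq\sec_b\leq-\frac12$ and with $k_s=e^{2s}k$ for all $s$ beyond some $s_0$.
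\end{Lemma}

\begin{proof}
Take the hyperbolic metric for $s\leq L$. On $[L,2L]$ interpolate linearly between the hyperbolic value of $e^{-2s}k_s$ and $k$, using a fixed cutoff function of $s/L$. As $L\to\infty$, uniformly in $s\geq L$, the shape operators of the spheres tend to the identity, their derivatives tend to $0$, and the intrinsic curvatures tend to $0$. Hence $\sec_b\to-1$.
\end{proof}

\subsection{Curvature between $-1$ and $0$}

We switch on $a$ commuting rotations one after another, each defined only close to an orbit of the previous ones. The convexity of $u$ pays for this, and $u$ stays bounded in the process because $\int\sqrt{u''}$ can diverge for a bounded convex function on a half-line.

\begin{proof}[Proof of Theorem \ref{t.ex}(a)]
\emph{Step 1: the parameters.} Fix a smooth $u\colon\bR\to(1,\infty)$ with $u',u''>0$, equal to $1+1/\log|t|$ for $t\leq-10$ and to $e^t$ for large $t$. Put $\lambda(t)=1/(|t|\log|t|)$ for $t\leq-10$. On this half-line $\lambda$ is increasing and $u',u''\geq\lambda^2$. So there is $c>0$ such that
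\begin{equation}\label{e.u}
\min\{u'(t),u''(t)\}/u(t)\geq c\,\lambda(\tau)^2\qquad\text{whenever }\tau\leq\min\{t,-10\}.
\end{equation}
Let $\epsilon,\eta\in(0,\frac13)$ be small constants depending only on $d$, to be fixed below. Given an integer $n\geq2\pi e^{10}$, we choose integers $n=q_a<q_{a-1}<\dots<q_0$ in this order, and write
\[
\rho_i=q_i/2\pi,\qquad\omega_i=2\pi q_{i+1}\cdots q_a .
\]
Once $q_i,\dots,q_a$ are chosen, take $q_{i-1}$ so large that there is a smooth function $f_i$ with
\[
f_i(\tau)=\omega_i\ \text{ if }e^{-\tau}\leq2\rho_i,\qquad f_i(\tau)=0\ \text{ if }e^{-\tau}\geq\epsilon\rho_{i-1}/2,
\]
and with $|f_i'|+|f_i''|\leq\eta\lambda$ in between. A slowly varying function of $\log\log|\tau|$ will do.

\emph{Step 2: nested tori.} On the half-space $\{(x_0,\dots,x_a,y)\mid y>0\}$ put $t=-\log y$ and $\xi_0=x_0$. Define successively polar coordinates and radii by
\[
(\xi_{i-1},x_i)=(\rho_i+\xi_i)(\cos\theta_i,\sin\theta_i),\qquad\sigma_i^2=\xi_i^2+x_{i+1}^2+\dots+x_a^2+y^2 .
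\]
Let $W_i=\{\sigma_i<\epsilon\rho_i\}$ and $W_i'=\{\sigma_i<3\epsilon\rho_i\}$. As $\sigma_{i-1}\leq\rho_i+\sigma_i$, we have $W_i'\subset\{\sigma_{i-1}<2\rho_i\}\subset W_{i-1}$. The set $W_i'$ is the product of an $i$--torus and a half-ball. It carries the hyperbolic metric
\[
b_i=y^{-2}\Big(\sum_{j\leq i}\rho_j^2d\theta_j^2+d\xi_i^2+\sum_{j>i}dx_j^2+dy^2\Big).
\]
In these coordinates $b_{i-1}$ is given by the same formula, with $(\rho_i+\xi_i)^2$ in place of $\rho_i^2$.

Fix a cutoff function $\chi$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Start from $b_0$. For $i=1,\dots,a$ in turn, replace the coefficient $(\rho_i+\xi_i)^2$ on $W_i'$ by $(\rho_i+\chi(\sigma_i/\epsilon\rho_i)\xi_i)^2$. The function $\chi(\sigma_i/\epsilon\rho_i)\xi_i/\rho_i$ is $O(\epsilon)$ on $W_i'$. So are its first two derivatives with respect to $b_i$, because $y\leq\sigma_i$. The transition regions are disjoint. Thus we can fix $\epsilon$ so that the resulting metric has curvature in $[-2,-\frac12]$. On $W_{i-1}$ the fields
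\[
R_j=\partial_{\theta_j}=\xi_{j-1}\partial_{x_j}-x_j\partial_{\xi_{j-1}},\qquad j\leq i,
\]
are commuting Killing fields of this metric, and they preserve $t$ and $\sigma_{i-1}$.

Apply Lemma \ref{l.FJ} to a metric $k$ that is flat on some ball. For a large $s_1$, independent of $n$, the formula $s=t+s_1+\log\rho_0$ identifies $(\{\sigma_0<\rho_0\},b_0)$ with an open subset of $\{s>s_1\}\subset B$. Make the above modification there, and call the result $b$ again. This is a Hadamard metric with $-2\leq\sec_b\leq-\frac12$, and $s$ is still the distance to the origin. In particular $\Hess s\geq\frac12(b-ds^2)$.

Regard $u(t)$ as a radial function on $B$. Its first two derivatives on $[0,s_1]$ tend to $0$ as $n\to\infty$. So we can change it on $\{s<s_1\}$ to make it smooth at the origin, with $u\geq\frac12$ and with $\Hess u$ positive definite and uniformly bounded there. Finally put
\[
V=\sum_{i=1}^af_i(-\log\sigma_{i-1})\,R_i ,
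\]
where the $i$--th term is extended by zero outside $W_{i-1}$. Let $X_n=(\bR\times B,g(b,u,V))$. It is complete, since $z$ and $s$ are Lipschitz functions.

\emph{Step 3: curvature.} Outside the disjoint shells $\{2\rho_i\leq\sigma_{i-1}\leq\epsilon\rho_{i-1}/2\}$ the field $V$ is locally Killing. There $S=0$, and $\sec<0$ by Lemma \ref{l.curv}.

On the $i$--th shell $b=b_{i-1}$. Write $\sigma=\sigma_{i-1}$, $\tau=-\log\sigma$ and $f=f_i(\tau)$, so that $V=\sum_{j<i}\omega_jR_j+fR_i$. With constants $C$ independent of $n$ and $\eta$, we have in this hyperbolic metric
\[
|R_i|+|\nabla R_i|\leq C\sigma/y,\qquad|df|+|\Hess f|\leq C\eta\lambda(\tau)\,y/\sigma .
\]
Now $\Lie_Vb=df\otimes R_i^\flat+R_i^\flat\otimes df$, and $u'/u$ is bounded. Hence $|S|+|\nabla S|\leq C\eta\lambda(\tau)$. The tensor $S$ is invariant under $R_1,\dots,R_i$. Therefore
\[
(\Lie_VS)Y=df(Y)\,SR_i-df(SY)\,R_i,\qquad\text{so}\qquad|\Lie_VS|\leq C\eta^2\lambda(\tau)^2 .
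\]
Since $\tau\leq\min\{t,-10\}$, Lemma \ref{l.curv} and \eqref{e.u} give
\[
\sec\leq-\tfrac c2\lambda(\tau)^2\alpha^2-\tfrac12\beta^2+C\eta\lambda(\tau)|\alpha\beta|+C\eta^2\lambda(\tau)^2(\alpha^2+\beta^2).
\]
This is negative once $\eta$ is small. The function $|\Hess u|/u$ is uniformly bounded, so the same lemma bounds the curvature of $X_n$ from below, independently of $n$.

\emph{Step 4: the limit.} Let $\Gamma_n$ be generated by $z\mapsto z+\ell$, where $\ell=1/(q_1\cdots q_a)$. It translates the geodesic $\bR\times\{0\}$. On $\bR\times W_a$ put $\zeta_j=\rho_j(\theta_j+\omega_jz)$ and $\zeta_{a+1}=z$. The metric becomes
\[
dt^2+e^{2t}\big(d\xi_a^2+d\zeta_1^2+\dots+d\zeta_a^2\big)+u(t)^2d\zeta_{a+1}^2 .
\]
This formula defines a Hadamard manifold $X$ that does not depend on $n$. The coordinate $\zeta$ is defined modulo $K(q)$, and the generator translates it by $(\rho_1\omega_1\ell,\dots,\rho_a\omega_a\ell,\ell)=w_1$. Remark \ref{r.crit} applies with $U_n=\{\xi_a^2+e^{-2t}<\epsilon^2\rho_a^2\}$, and the limit is $\bZ^{a+1}=\bZ^{d-2}$. A fixed rescaling gives $-1\leq\sec<0$.
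\end{proof}

\subsection{Curvature at most $-1$}

Here we construct a compact convex piece and then extend it. For extension results of this kind see Pigola and Veronelli \cite{PV}. We include a proof of the version we need.

\begin{Lemma}\label{l.ext}
Let $\Omega$ be a compact manifold with $\sec<-1$ whose boundary has positive definite second fundamental form. Its metric extends to a complete metric with $\sec\leq-1$ on $\Omega\cup(\partial\Omega\times[0,\infty))$.
\end{Lemma}

\begin{proof}
Extend the metric to a thin collar $dt^2+k_t$, $0\leq t\leq3\tau$, on which $\sec<-1$ and the shape operator $S$ is positive. Then also $S'+S^2>1$. Choose a nondecreasing $\phi\colon[0,\infty)\to[0,3\tau]$, equal to $t$ on $[0,2\tau]$ and eventually constant. Choose a convex $\psi$, equal to $0$ on $[0,\tau]$ and with large constant slope on $[2\tau,\infty)$. The family $\tilde k_t=e^{2\psi(t)}k_{\phi(t)}$ has shape operator $\tilde S=\psi'+\phi'S$. Both $\tilde S$ and $\tilde S'+\tilde S^2$ are uniformly positive.

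Let $\sigma$ be convex, equal to $t$ near $0$, and with constant slope $M$ wherever $\sigma\geq\tau$. For the metric $dt^2+\tilde k_{\sigma(t)}$, the plane with orthonormal basis $Y,\ \alpha\partial_t+\beta Z$ has curvature
\[
-\alpha^2\big\langle\big(\sigma''\tilde S+\sigma'^2(\tilde S'+\tilde S^2)\big)Y,Y\big\rangle+2\alpha\beta\sigma'D+\beta^2\big(\sec_{\tilde k}(Y,Z)-\sigma'^2\det\tilde S|_{\langle Y,Z\rangle}\big).
\]
Here $D$ is the Codazzi term of $\tilde k$, and both $D$ and $\sec_{\tilde k}$ are bounded. Where $\sigma\leq\tau$, this expression is at most the corresponding quadratic form of the collar evaluated at $(\sigma'\alpha,\beta)$. So it is at most $-1$. Where $\sigma\geq\tau$ it is at most $-cM^2+CM$, which is below $-1$ for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ex}(b)]
Translation groups of smaller rank are limits of those of rank $d-2$. By a diagonal argument we may assume that the given group $\Delta$ has rank $d-2=a+1$. Write the metric of $\HH^d_\bR$ as $dt^2+e^{2t}(d\xi^2+|d\zeta|^2)$ with $\zeta\in\bR^{a+1}$. We can arrange that $\Delta=G\bZ^{a+1}$ translates $\zeta$, where $G$ is upper triangular with positive diagonal.

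\emph{Step 1: the metric.} Let $T$ be the flat torus $\bR^a/G\bZ^a$. Since $T$ embeds smoothly in $S^{a+1}=S^{d-2}$, there is a metric $k$ on this sphere containing the flat collar $T\times[-1,1]$. Denote the collar coordinates by $(\theta,x)$. Take $(B,b)$ and $s_0$ from Lemma \ref{l.FJ}.

Fix a smooth function $\chi\colon[-1,1]\to[0,1]$ that vanishes exactly on $|x|\leq\frac14$, is convex near this interval, and equals $1$ on $|x|\geq\frac12$. After enlarging $s_0$ we have $s_0\geq1$ and
\begin{equation}\label{e.chi}
\chi''+e^{2s_0}\chi\geq0 .
\end{equation}
Put $s_1=s_0+1$. Choose $f$ on $[s_0,\infty)$, equal to $e^s$ near $[s_0,s_1]$, with $f''>0$ and with $f'$ tending to a finite limit $c_\infty$. Then $sf'\geq f$. Redefine $k_s=f(s)^2k$ for $s\geq s_0$.

For $q=(n,\dots,n)$, define $\ell>0$ and $\omega\in\bR^a$ by $(n\ell\omega,2n\ell/c_\infty)=Gw_1$. Choose a field $V$ on $B$, tangent to the spheres and zero near the origin. For $s\geq s_0$ we require it to be independent of $s$, and to equal the constant field $\omega$ on the collar. For $0<\rho\leq1$ and $\psi(s)=\sqrt{1+s^2}-1$, put
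\[
b_\rho=\frac{ds^2}{1+\rho^2s^2}+k_s,\qquad u=\sqrt{1+\rho^2s^2}+\rho\,\psi(s),\qquad g=g(\rho^2b_\rho,u,V).
\]
We regard $g$ as a metric on $(\bR/\ell\bZ)\times B$.

\emph{Step 2: curvature.} Fix $n$ and let $\rho\to0$. On $\{s\leq s_1\}$ we have $b_\rho\to b$ and $(u-1)/\rho\to\psi$ smoothly, and $\Hess_b\psi$ is positive definite. In the metric $\rho^2b_\rho$, the norms $|S|$ and $|\Lie_VS|$ stay bounded, and $|\nabla S|=O(1/\rho)$. By Lemma \ref{l.curv},
\[
\sec\leq-c\alpha^2/\rho-c\beta^2/\rho^2+C|\alpha\beta|/\rho+C
\]
with $c,C>0$ independent of $\rho$. This tends to $-\infty$ uniformly. Fix $\rho=\rho(n)$ so that $\sec<-1$ on $\{s\leq s_1\}$.

Define $r$ by $\sinh r=\rho s$, put $F=\rho f(s)$, and denote $r$--derivatives by dots. Over the collar, for $s\geq s_0$,
\begin{equation}\label{e.collar}
g=dr^2+F^2\big(dx^2+|d\theta+\omega\,dz|^2\big)+u^2dz^2 .
\end{equation}
The curvature operator is diagonal, with eigenvalues $-\ddot F/F$, $-\ddot u/u$, $-(\dot F/F)^2$ and $-\dot F\dot u/Fu$. We compute
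\begin{align*}
\dot F&=f'\cosh r,&\ddot F&=\rho^{-1}f''\cosh^2r+\rho sf',\\
\dot u&=\sinh r+\psi'\cosh r,&\ddot u&=\cosh r+\rho^{-1}\psi''\cosh^2r+\rho s\psi' .
\end{align*}
From $sf'\geq f$ and $s\psi'\geq\psi$ we get $\ddot F>F$, $\ddot u>u$, $\dot F/F\geq\coth r$ and $\dot u/u>\tanh r$. So $\sec<-1$ here as well.

\emph{Step 3: a convex piece.} Let $r_*$ be the value of $r$ at $s=s_1$, and define $r_n$ by $c_\infty\sinh r_n=n$. For large $n$ we have $r_n>r_*$. Put $w(r)=\int_r^\infty F^{-2}$. Since $\dot F$ increases, $w\leq1/(F\dot F)$. Hence
\begin{equation}\label{e.w}
\dot F/F\geq\dot F^2w\geq e^{2s_0}w .
\end{equation}
Define $\sigma(x)\in[r_*,2r_n]$ by $w(\sigma(x))=w(2r_n)+\big(w(r_*)-w(2r_n)\big)\chi(x)$. Let $\Omega$ be the union of $\{r\leq r_*\}$ with the part $\{r\leq\sigma(x)\}$ of the region over the collar. It is diffeomorphic to $S^1\times D^{d-1}$, and has $\sec<-1$ by Step 2.

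We check that $\partial\Omega$ has positive definite second fundamental form. Along $\{r=r_*\}$ this holds because $\dot F,\dot u>0$ and $V$ does not depend on $s$. Over the collar, \eqref{e.collar} is a warped product over the surface $dr^2+F^2dx^2$. The principal curvatures in the fibre directions are positive, since the outer normal has positive $\partial_r$--component. By Clairaut's relation, the geodesics $r=r(x)$ of the surface satisfy $\frac{d^2}{dx^2}w(r(x))+\dot F/F=0$. So the last principal curvature is positive exactly when $\frac{d^2}{dx^2}w(\sigma(x))+\dot F/F>0$. This follows from \eqref{e.chi} and \eqref{e.w}.

Extend $\Omega$ by Lemma \ref{l.ext}. Let $X_n$ be the universal cover of the extension and $\Gamma_n\cong\bZ$ its deck group, which translates the geodesic $\bR\times\{0\}$.

\emph{Step 4: the limit.} On $\{|x|<\frac14,\ r_*<r<2r_n\}$ use the coordinates
\[
t=r-r_n,\qquad\xi=nx,\qquad\zeta=\big(n(\theta+\omega z),\,2nz/c_\infty\big).
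\]
For bounded $t$ we have $s\geq\sinh r\to\infty$, so $F/\sinh r\to c_\infty$ and $u/\sinh r\to2$. Hence \eqref{e.collar} converges locally uniformly to the metric of $\HH^d_\bR$. The coordinate $\zeta$ is defined modulo $GK(q)$, and the generator translates it by $Gw_1$. By Remark \ref{r.crit} the limit is $\Delta$.
\end{proof}

\section{The rank of geometric limits in pinched negative curvature}\label{s.pinched}

In this section $X$ is a $\kappa$--pinched Hadamard $d$--manifold unless stated otherwise.

\subsection{Rotational parts and roots}\label{s.rot}

The \emph{rotational part} of an isometry $\gamma$ at $x$ is the orthogonal map $A_x(\gamma)=P_{\gamma x,x}\circ d\gamma_x$ of $T_xX$.

\begin{Lemma}[{cf.\ \cite{Bow}, \cite[Section 4]{BK}}]\label{l.hol}
There is $C_0=C_0(d,\kappa)$ such that, in operator norm,
\begin{align*}
\|A_x(\gamma\gamma')-A_x(\gamma)A_x(\gamma')\|&\leq C_0|\gamma|_x,\\
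\|A_x(\gamma)-P_{yx}A_y(\gamma)P_{xy}\|&\leq C_0(|\gamma|_x+|\gamma|_y).
\end{align*}
\end{Lemma}

\begin{proof}
Fill a geodesic triangle by joining one side, of length $l$, to the opposite vertex. A normal Jacobi field on $[0,L]$ with $J(0)=0$ satisfies $|J(t)|\leq|J(L)|\sinh t/\sinh L$, so $\int_0^L|J|\leq|J(L)|$. The filling thus has area at most $l$. The holonomy of the triangle is therefore within $C_0l$ of the identity, where $C_0$ bounds the curvature tensor. For the first inequality apply this to the triangle $(x,\gamma x,\gamma\gamma'x)$. For the second apply it to $(x,\gamma x,y)$ and $(y,\gamma y,\gamma x)$.
\end{proof}

Let $N$ be a finitely generated discrete nilpotent group of isometries, and let $x\in X$. According to the type of $N$ in Lemma \ref{l.types}, let $c$ be the geodesic from $x$ to a fixed point, to the nearest point of the axis, or to $\xi$. For each $\gamma\in N$ the convex function $|\gamma|_{c(t)}$ approaches its infimum at the end of $c$, so it is nonincreasing. Identify all tangent spaces along $c$ with $\bR^d$ by parallel transport.

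\begin{Definition}[Rotation homomorphism]
For $\gamma\in N$, let $\alpha(\gamma)\in\mathsf O(d)$ be the limit of $A_{c(t)}(\gamma)$ at the end of $c$.
\end{Definition}

In the parabolic case, Lemma \ref{l.hol} shows that the limit exists and that $\alpha$ is a homomorphism. In the finite case $\alpha$ is the derivative at the fixed point. In the axial case it is a homomorphism because all transports take place along the axis. In every case Lemma \ref{l.hol} gives
\begin{equation}\label{e.alpha}
\|A_{c(t)}(\gamma)-\alpha(\gamma)\|\leq2C_0|\gamma|_{c(t)} .
\end{equation}

\begin{Proposition}\label{p.root}
Put $\delta=1/(18C_0)$. Let $\gamma\in N$ and $p\geq1$ satisfy $p\|\alpha(\gamma)-I\|\leq\frac13$ and $|\gamma^p|_x\leq\delta$. Then $|\gamma|_x\leq\frac2p|\gamma^p|_x$.
\end{Proposition}

\begin{proof}
We first show that, at any point $y$,
\begin{equation}\label{e.straight}
p\|A_y(\gamma)-I\|\leq\tfrac23\quad\Longrightarrow\quad p|\gamma|_y\leq2|\gamma^p|_y .
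\end{equation}
We may assume $\gamma y\neq y$. The broken geodesic $y,\gamma y,\dots,\gamma^py$ turns at each vertex by at most $\frac\pi2\|A_y(\gamma)-I\|\leq\frac\pi{3p}$. Consider the angle between its velocity and the gradient of $\dist(y,\cdot)$. This angle starts at $0$. By convexity of the distance, it does not increase along the segments. So it never exceeds $\frac\pi3$, and the distance from $y$ grows with speed at least $\frac12$. This proves \eqref{e.straight}.

Now put $D(t)=p|\gamma|_{c(t)}$. If $D(t)\leq3\delta$, then \eqref{e.alpha} gives $p\|A_{c(t)}(\gamma)-I\|\leq\frac13+6C_0\delta=\frac23$. Hence
\[
D(t)\leq2|\gamma^p|_{c(t)}\leq2|\gamma^p|_x\leq2\delta .
\]
So the continuous function $D$ takes no value in $(2\delta,3\delta]$. At the end of $c$ it tends to $0$ or, in the axial case, to the translation length of $\gamma^p$, which is at most $\delta$. Thus $D(0)\leq2\delta$, and the displayed inequality holds at $t=0$.
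\end{proof}

\subsection{Parabolic groups}

We need to know that a parabolic group of large rank has few planes in which to rotate. The first step is a lower bound on the size of its orbits.

\begin{Lemma}\label{l.many}
Let $N$ be a finitely generated nilpotent group of rank $h$ acting properly by isometries on a proper metric space, and let $p>h$ be prime. There is a finite set $F\subset N$ with the following property. If $|f|_x\leq\epsilon$ for all $f\in F$, then $Nx\cap\overline B(x,2\epsilon)$ contains $p^h$ points at mutual distances greater than $\epsilon/p$.
\end{Lemma}

\begin{proof}
We may assume that $N$ is torsion free. Let $F$ represent the $p^h$ cosets of $N^p$. The map $(f,\gamma)\mapsto f\gamma^p$ is injective on $F\times N$. Therefore $\nu_N(x,2\epsilon)\geq p^h\nu_N(x,\epsilon/p)$. If a maximal subset of $Nx\cap\overline B(x,2\epsilon)$ with mutual distances greater than $\epsilon/p$ has $j$ points, then $\nu_N(x,2\epsilon)\leq j\,\nu_N(x,\epsilon/p)$. So $j\geq p^h$.
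\end{proof}

\begin{Proposition}\label{p.fix}
If $N$ is parabolic of rank $h$ and $\alpha(N)$ is abelian, then $\alpha(N)$ fixes pointwise a subspace of $\bR^d$ of dimension $h+1$.
\end{Proposition}

\begin{proof}
The gradient of the Busemann function is $N$--invariant. By (F2), $A_{c(t)}(\gamma)$ moves $c'$ by at most $\kappa|\gamma|_{c(t)}$. So $\alpha(N)$ fixes $c'$. Let $W$ be the space of $\alpha(N)$--fixed vectors orthogonal to $c'$. We show that $\dim W\geq h$.

Put $x_i=c(i)$. As $N$ is finitely generated, there are $\epsilon_i\to0$ with $|\gamma|_{x_i}/\epsilon_i\to0$ for each $\gamma\in N$. We use the charts $w\mapsto\exp_{x_i}(\epsilon_iw)$, in which $\dist/\epsilon_i$ tends to the Euclidean distance. Let $\gamma_i\in N$ satisfy $|\gamma_i|_{x_i}=O(\epsilon_i)$. By (F3) and \eqref{e.alpha}, a subsequence converges in these charts to a Euclidean isometry $w\mapsto Aw+v$, with $A=\lim\alpha(\gamma_i)$. A constant sequence $\gamma$ converges to the linear map $\alpha(\gamma)$.

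We claim that $v\in W$. The points $x_i$ and $\gamma_ix_i$ lie on one horosphere, so $v\perp c'$ by (F2). Fix $\gamma\in N$. Since $A$ commutes with $\alpha(\gamma)$, the commutators $\gamma\gamma_i\gamma^{-1}\gamma_i^{-1}$ converge to the translation by $(\alpha(\gamma)-I)v$. Likewise the $j$--fold iterated commutators with $\gamma$ converge to the translation by $(\alpha(\gamma)-I)^jv$. These commutators are trivial for large $j$. As $\alpha(\gamma)$ is orthogonal, it follows that $\alpha(\gamma)v=v$, proving the claim.

For a prime $p>h$, Lemma \ref{l.many} applies at $x_i$ with $\epsilon=\epsilon_i$ once $i$ is large. In the limit we get $p^h$ points in the ball of radius $2$ of $W$, at mutual distances at least $1/p$. Thus $p^h\leq(4p+1)^{\dim W}$. Now let $p\to\infty$.
\end{proof}

\subsection{Counting}

Write $m=m(d,r)$.

\begin{proof}[Proof of Theorem \ref{t.count}]
Let $\Gamma'$ be generated by the finitely many $\gamma\in\Gamma$ with $|\gamma|_x\leq\mu$. Take the nilpotent subgroup given by (F1), and its rotation homomorphism $\alpha$. By Mal'cev's theorem, a further subgroup of bounded index has abelian image. An abelian subgroup of $\mathsf O(d)$ splits $\bR^d$ into invariant lines and planes, and acts on the planes by rotations. Pass to the subgroup that acts trivially on the lines.

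We obtain a nilpotent group $N<\Gamma'$ of index at most $I_1=I_1(d,\kappa)$ with the following property. The group $\alpha(N)$ rotates each of $a$ orthogonal planes nontrivially, and fixes their orthogonal complement. Let $h\leq r$ be the rank of $N$. If $N$ is finite, then $h=0$ and $2a\leq d$. If it is axial, then $h=1$ and $2a\leq d-1$. If it is parabolic, then $2a\leq d-1-h$ by Proposition \ref{p.fix}. In every case
\[
h+a\leq m .
\]

For $\theta\in\bR^a$ let ${\rm rot}(\theta)$ be the rotation of the $a$ planes with these angles, and put $|\theta|=\max_j|\theta_j|$. Consider the group
\[
L=\{(\gamma,\theta)\in N\times\bR^a\mid\alpha(\gamma)={\rm rot}(\theta)\}.
\]
It is a central extension of $N$ by $\bZ^a$, so it is finitely generated and nilpotent of rank $h+a$. It is also torsion free. Indeed, an element of finite order has $\theta=0$. Then $\gamma x=x$ by Proposition \ref{p.root}, and $d\gamma_x=I$ by \eqref{e.alpha}.

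Let $L(R,\eta)$ be the finite set of elements with $|\gamma|_x\leq R$ and $|\theta|\leq\eta$. Fix $R\leq\delta/4$ and a prime $p>d$. Cover the torus of rotations by $38^a$ cubes of side $\frac16$. Among the $\gamma\in N$ with $|\gamma|_x\leq R$, take those with $\alpha(\gamma)$ in the most popular cube, and divide them by one of their number. This gives
\[
\nu_N(x,R)\leq38^a\,\#L(2R,\tfrac16).
\]
By Lemma \ref{l.nil}, the same argument applied to the cosets of $L^p$ gives
\[
\#L(2R,\tfrac16)\leq p^{m}\,\#\big(L(4R,\tfrac13)\cap L^p\big).
\]
If $(\gamma,\theta)^p\in L(4R,\frac13)$, then $p\|\alpha(\gamma)-I\|\leq p|\theta|\leq\frac13$ and $|\gamma^p|_x\leq4R\leq\delta$. By Proposition \ref{p.root}, $|\gamma|_x\leq8R/p$. Moreover $\gamma$ determines $\theta$, because $|\theta|<\pi$. Altogether
\[
\nu_N(x,R)\leq38^dp^m\,\nu_N(x,8R/p).
\]

Now let $\rho\leq R\leq R_0:=\min\{1,\mu,\delta/8\}$. Choose a prime $p$ between $16dR/\rho$ and $32dR/\rho$. Sorting elements by their coset modulo $N$, we find
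\[
\nu_\Gamma(x,R)\leq I_1\,\nu_N(x,2R)\leq I_1\,38^d\,(32dR/\rho)^m\,\nu_\Gamma(x,\rho).
\]
Finally, a unit ball is covered by a bounded number of sets of diameter $R_0$. So $\nu_\Gamma(x,1)\leq C\nu_\Gamma(x,R_0)$, which settles the remaining values of $R$ and $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.rank}]
Let $X$ now be the limit space. Take $x\in X$ and $\rho\leq R\leq\frac14$. Suppose that $\Gamma_Gx\cap\overline B(x,R)$ contains $j$ points at mutual distances greater than $\rho$. If $x_n\to x$ and $n$ is large, the same holds for $\Gamma_nx_n\cap\overline B(x_n,2R)$. Hence $j\,\nu_{\Gamma_n}(x_n,\rho/2)\leq\nu_{\Gamma_n}(x_n,3R)$. By Theorem \ref{t.count},
\begin{equation}\label{e.sep}
j\leq C\,(6R/\rho)^m .
\end{equation}
Let $N<\Gamma_G$ be discrete, finitely generated and nilpotent of rank $h\geq2$. It is parabolic by Lemma \ref{l.types}. So for each prime $p>h$, Lemma \ref{l.many} applies with $\epsilon=\frac18$ at some point $x$. Then \eqref{e.sep} gives $p^h\leq C(12p)^m$. Letting $p\to\infty$, we get $h\leq m$. Sharpness is Proposition \ref{p.sharp}.
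\end{proof}

A smaller exponent in Theorem \ref{t.count} would give a smaller bound in Theorem \ref{t.rank}. So that exponent is optimal too.

\begin{proof}[Proof of Corollary \ref{c.collapse}]
After passing to a subsequence, the limit is $X/\Gamma_G$. The exponential maps at $o_n$ subconverge to a bi-Lipschitz parametrization of $B(o,\frac1{16})$ by a Euclidean ball. Push Lebesgue measure forward to $X/\Gamma_G$. By \eqref{e.sep}, the preimage in $B(o,\frac1{16})$ of a ball of small radius $\rho$ is covered by $O(\rho^{-m})$ balls of radius $3\rho$. So it has mass $O(\rho^{d-m})$, and the mass distribution principle gives the first claim.

For the second claim, let $\tilde x$ lift $x$. The projection of $B(\tilde x,\frac12)$ to the quotient has multiplicity at most $\nu_\Gamma(\tilde x,1)$. Apply Theorem \ref{t.count} with $\rho=\min\{1,\operatorname{inj}(x)\}$, for which $\nu_\Gamma(\tilde x,\rho)=1$.
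\end{proof}

\section{Geometric limits of cyclic groups in nonpositive curvature}\label{s.npc}

Without pinching, the only remaining obstruction is topological.

\begin{proof}[Proof of Theorem \ref{t.npc}]
The group $\Gamma_G$ is abelian. Suppose that it contains a discrete subgroup $\Delta\cong\bZ^{d-1}$. Approximate a basis of $\Delta$ by elements of $\Gamma_n$. Since $\Gamma_n$ is abelian, this defines homomorphisms $\phi_n\colon\Delta\to\Gamma_n$ with $\phi_n(\gamma)\to\gamma$ for all $\gamma\in\Delta$.

If the generator of $\Gamma_n$ is loxodromic, let $f_n$ be the distance to an axis. Along such indices $f_n(o_n)\to\infty$, for otherwise $\Delta$ would act properly on a limit line. If the generator is parabolic, it preserves a Busemann function \cite[Proposition II.8.25]{BH}, which we call $f_n$. In both cases let $\Sigma_n$ be the level set of $f_n$ through $o_n$. It is either $\bR\times S^{d-2}$ or a horosphere. Since $d\geq4$ it is simply connected, so $\pi_1(\Sigma_n/\Gamma_n)\cong\bZ$.

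Geodesic interpolation, one coordinate at a time, extends the orbit map of $o_n$ to a continuous $\phi_n$--equivariant map $\bR^{d-1}\to X_n$. It sends the unit cube into $B(o_n,R_0)$, with $R_0$ independent of $n$. For large $n$ we can project it to $\Sigma_n$ along the gradient lines of $f_n$. We get an equivariant map $\Psi_n\colon\bR^{d-1}\to\Sigma_n$ that sends the unit cube into the open ball $D_n=B(o_n,R)$, where $R=3R_0$.

The set $E=\{\gamma\in\Delta\mid|\gamma|_o\leq2R+1\}$ is finite and symmetric, and it contains the basis. Take $n$ so large that the following holds for all $\gamma\in E\cdot E$. If $\phi_n(\gamma)=1$ then $\gamma=1$, and if $|\phi_n(\gamma)|_{o_n}\leq2R$ then $\gamma\in E$.

Identify $x,y\in D_n$ when $y=\phi_n(\gamma)x$ for some $\gamma\in E$. By the choice of $n$ this is a closed equivalence relation. The element $\gamma$ is unique, because $\Gamma_n$ acts freely. So the quotient $Q$ is a manifold, and $Q\to X_n/\Gamma_n$ is a local diffeomorphism. The labels $\gamma$ form a cocycle, and hence define a homomorphism $\pi_1(Q)\to\Delta$.

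The map $\Psi_n$ descends to a map from the torus $\bR^{d-1}/\Delta$ into a component $U$ of a level set of $f_n$ in $Q$. By construction the composition $\Delta\to\pi_1(U)\to\Delta$ is the identity. As the torus is aspherical, its identity map factors through $U$ up to homotopy. Thus $H_{d-1}(U;\bZ/2)\neq0$, and the $(d-1)$--manifold $U$ is closed. The local homeomorphism $U\to\Sigma_n/\Gamma_n$ is then a covering, so $\pi_1(U)$ is cyclic. But $\pi_1(U)$ maps onto $\bZ^{d-1}$, a contradiction.
\end{proof}

\end{document}
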